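\documentclass[amsmath,amssymb,prl]{revtex4}

\begin{document}
\title{Charge-mass relation without cosmic censorship: From energy conditions to tensile strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hod has argued that cosmic censorship imposes the bound $q^3E_c\leq\mu^2$ on the charge $q$ and mass $\mu$ of a body, where $E_c$ is the critical field for pair creation. His gedanken experiment treats the body as a point particle. We analyze it for bodies of finite size, keeping the self-field and the internal stresses exactly, and we do not assume censorship. For a spherical body with charge of one sign, held at rest near a horizon by an electric field $E$, the null energy condition implies $q^3E\leq0.97\mu^2$. Under the averaged form of the condition that we use, this constant is within three percent of the best possible. If the mean tension of the body is $\tau$ times its energy density, we prove the further bound $q^3E\leq\frac23(5\tau)^{3/2}\mu^2$. Its exponent and coefficient are optimal as $\tau\to0$, where it is saturated by a uniformly charged ball. We also obtain bounds for bodies of arbitrary shape. For material with the strength of nuclear matter, the limit on $q^3E$ is lowered by about two orders of magnitude.
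\end{abstract}
\maketitle

How much charge can a body of given mass carry in a strong electric field? The familiar limits on charge involve the size of the body. The field energy outside a sphere of radius $R$ gives $q^2\leq2\mu R$, and pair creation limits the net charge of a static sphere in terms of its radius \cite{Madsen}. A limit that makes no reference to size was proposed by Hod \cite{Hod}, following earlier work with Piran \cite{HodPiran}:
\begin{equation}\label{hod}
q^3E_c\leq\mu^2\ .
\end{equation}
Here $E_c=m_e^2/e\hbar$ is the critical field for pair creation. (We use Gaussian units with $c=1$.)

In this Letter we show that a spherical body which is held at rest near a horizon by an electric field $E$ obeys the stronger relation
\begin{equation}\label{main}
q^3E\leq\min\Big\{0.97\,,\ \tfrac23(5\tau)^{3/2}\Big\}\,\mu^2\ ,
\end{equation}
where $\tau$ is the ratio of the body's mean tension to its energy density. The precise hypotheses are given below. For $E=E_c$ this improves on (\ref{hod}) for every $\tau$, and by a large factor when $\tau\ll1$, as it is for ordinary and nuclear matter.

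The bound (\ref{hod}) comes from the attempts to overcharge a black hole that were begun by Wald \cite{Wald} and extended to near-extremal holes by Hubeny \cite{Hubeny}. A charged particle is lowered to the top of the potential barrier, at a height $\ell=\mu/qE$ above the horizon, and is released there. The horizon survives for all near-extremal holes only if
\begin{equation}\label{cens}
\mu\ell-\tfrac12q^2-\tfrac12qE\ell^2\geq0\ ,
\end{equation}
and this gives (\ref{hod}) when $E=E_c$. Sorce and Wald \cite{SorceWald} have since shown that, to second order, matter obeying the null energy condition cannot overcharge a near-extremal hole. Their theorem does not give a relation between $q$ and $\mu$ for an extended body.

Two points limit the original argument. First, (\ref{hod}) cannot hold for all bodies. Consider Poincar\'e's charged shell \cite{Poincare}, held together by an interior tension equal to the interior energy density $q^2/8\pi R^4$. It obeys the dominant energy condition and has $\mu=2q^2/3R$. It violates (\ref{hod}) once $R^2>4q/9E_c$, even when its own field is far below $E_c$. Such a bound must therefore be read as a statement about bodies that can take part in the experiment, that is, bodies that can rest on top of the barrier. Second, a body that comes close to saturating (\ref{hod}) has $R\gtrsim q^2/2\mu\sim\ell$. The point-particle formula (\ref{cens}) thus fails just where it is needed. We shall see that its finite-size version does not imply (\ref{hod}).

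Several ingredients of a finite-size treatment are known. Bekenstein and Mayo \cite{BekMayo} studied the energy of a charged body near a horizon, and Harte, Flanagan and Taylor \cite{Harte} the force needed to hold an extended charge at rest. Steane \cite{Steane1,Steane2} obtained series for the self-force of a single uniformly accelerated shell. Rigid acceleration stretches a body, as in Bell's spaceship problem \cite{Bell}. Vieira {\it et al.} \cite{Vieira} included this effect in estimates of the tidal disruption of small charged bodies. Our method is the virial argument of von Laue \cite{Laue}, carried over to an accelerated frame.

We work in the regime in which (\ref{hod}) was derived: the body has negligible self-gravity, and its size and height are much smaller than the horizon radius. Formally, Newton's constant is sent to zero at fixed $q$, $\mu$ and $E$. The neighborhood of a non-extremal horizon is then Rindler space,
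\begin{equation}
ds^2=-z^2d\omega^2+d{\bf x}_\perp^2+dz^2\ ,
\end{equation}
where $z$ is the proper height, and the field of the hole is the uniform field $E\hat{\bf z}$, with $E>0$. Everything below is exact in this limit.

The body is static and occupies a compact region in $z>0$. It has a bounded charge density $\rho\geq0$ and carries no currents. Its matter has energy density $\varepsilon\geq0$, not identically zero, and stress $T_{ij}$, with pressure counted as positive. Both are integrable. The mass of the body is the energy that the same distributions have in an inertial frame:
\begin{equation}
\mu=\mu_0+U\ ,\qquad \mu_0=\int\varepsilon\,dV\ ,\qquad U=\frac12\iint\frac{\rho\rho'}{|{\bf x}-{\bf x}'|}\,dVdV'\ .
\end{equation}
Let $\ell$ be the height of the center of charge and $r$ the distance from that center. With $\langle\cdot\rangle$ denoting an average over the charge, define
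\begin{equation}
s=\frac{\langle r^2\rangle}{\ell^2}\ ,\qquad
\eta=\frac{3\langle(z-\ell)^2\rangle}{\langle r^2\rangle}\ ,\qquad
\tau=-\frac{\int zT_{ii}\,dV}{3\int z\varepsilon\,dV}\ .
\end{equation}
One has $\eta=1$ for a spherical charge, and $\eta\geq1$ for any charge whose longest principal axis is vertical. If the material cannot sustain a tension above $\tau_*\varepsilon$, then $\tau\leq\tau_*$. The strong energy condition gives $\tau\leq1/3$.

The body's own field is ${\cal E}_i=-z^{-1}\partial_i\psi$. Here $\psi=\int\Gamma\rho'\,dV'$ is built from the potential of a uniformly accelerated charge \cite{Born,Whittaker},
\begin{equation}\label{green}
\Gamma=\frac{d_+^2+d_-^2}{2d_+d_-}-1\ ,\qquad d_\pm^2=|{\bf x}_\perp-{\bf x}'_\perp|^2+(z\pm z')^2\ .
\end{equation}
On top of the barrier the body needs no external support. Local momentum balance then reads, in the sense of distributions,
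\begin{equation}\label{eq}
\partial_j(zT_{ij})=f_i\equiv z\rho\,(E\delta_{iz}+{\cal E}_i)-\varepsilon\,\delta_{iz}\ .
\end{equation}

We shall prove the following for every solution of (\ref{eq}).

{\bf (I)} {\it Let $\rho$ be spherically symmetric, and let}
\begin{equation}\label{nec}
\int\frac{\varepsilon+T_{zz}}{z}\,dV\geq0\ .
\end{equation}
{\it Then $q^3E\leq0.97\mu^2$. Under these hypotheses the constant cannot be lowered below $64\pi^2/(16+\pi^2)^2=0.9438\ldots$}

Condition (\ref{nec}) follows from the null energy condition, and even from its average along vertical light rays.

{\bf (II)} {\it Let $\rho$ be spherically symmetric, and let the center of mass of the matter lie no higher than the center of charge. Then $q^3E\leq\frac23(5\tau)^{3/2}\mu^2$. The ratio of the two sides tends to one along a family of uniformly charged balls which obey the dominant and strong energy conditions and have $\tau\to0$.}

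{\bf (III)} {\it Let the body have any shape, with its center of mass placed as in} (II){\it. Then}
\begin{equation}\label{shape}
q^3E\leq\frac{0.47(1+3\tau)}{\sqrt\eta}\,\mu^2\ ,\qquad\text{and if $\tau\leq\eta/15$,}\qquad
q^3E\leq\frac{\frac23(5\tau)^{3/2}}{\sqrt\eta-3.3\sqrt\tau}\,\mu^2\ .
\end{equation}

In particular, the strong energy condition gives $q^3E\leq0.94\mu^2$ for every such body with $\eta\geq1$, however irregular it is.

Equation (\ref{eq}) and the ratio ${\cal R}\equiv\mu^2/q^3E$ are invariant under rescalings of length and of charge, so we set $q=\ell=1$. We also write $\kappa=3\tau$. Contracting (\ref{eq}) with a vector field ${\bf X}$ and integrating by parts gives three identities.
\begin{itemize}
\item The choice ${\bf X}=\hat{\bf z}$ gives the balance of forces,
\begin{equation}\label{idA}
\mu_0=E-W\ ,\qquad W\equiv-\int z\rho\,{\cal E}_z\,dV\ .
\end{equation}
\item The choice ${\bf X}=\hat{\bf z}/z$ gives
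\begin{equation}\label{idB}
\int\frac{\varepsilon+T_{zz}}{z}\,dV=E-F\ ,\qquad F\equiv-\int\rho\,{\cal E}_z\,dV\ .
\end{equation}
\item The dilation ${\bf X}={\bf x}$, about a point of the horizon, gives
\begin{equation}\label{idC}
(1+\kappa)\int z\varepsilon\,dV=E\int\rho z^2dV=E\,(1+\eta s/3)\ .
\end{equation}
The self-field drops out here. Its contribution is $-\frac12\iint\rho\rho'({\bf x}\cdot\nabla+{\bf x}'\cdot\nabla')\Gamma$, which vanishes because $\Gamma$ is homogeneous of degree zero.
\end{itemize}

The weight $W$ of the self-field has two useful forms:
\begin{equation}\label{W}
W=\frac12\iint\rho\rho'\,\frac{4zz'(z+z')}{d_-d_+^3}\,dVdV'=\frac1{8\pi}\int_{z>0}{\cal E}^2dV\ .
\end{equation}
The kernel in the first form is $(\partial_z+\partial_{z'})\Gamma$. The second form follows by integrating the momentum balance of the self-field, which is (\ref{eq}) for the Maxwell stress with force term $-z\rho\,{\cal E}_i$. There are no boundary terms, since ${\cal E}$ is bounded at $z=0$ and decays as $r^{-4}$. Because $d_+\geq z+z'\geq2\sqrt{zz'}$, the first form gives $0<W\leq U$. Hence, by (\ref{idA}),
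\begin{equation}\label{ratio}
{\cal R}=\frac{(E+D)^2}{E}\geq E+2D\ ,\qquad D\equiv U-W\geq0\ .
\end{equation}

We next bound $U$ and $W$ from below. Completing a square in the field energy shows that
\[
U\geq\int\rho\phi\,dV-\frac1{8\pi}\int|\nabla\phi|^2dV
\]
for any decaying $\phi$. The same inequality holds for $W$ if $\phi$ has compact support and vanishes on the horizon. Let $\phi_0$ be the Coulomb potential of a uniform ball of unit charge and radius $b_0=\sqrt{5s/3}$ about the center of charge. Its field energy is $3/5b_0$, and $\phi_0\geq3/(2b_0)-r^2/(2b_0^3)$ everywhere. For $U$ we take $\phi=\phi_0$. For $W$, when $b_0\leq1$, we take $\phi=\max(\phi_0-1,0)$, whose field energy is smaller by $1/2$. With $u_0=(3/5)^{3/2}$, the results are
\begin{equation}\label{coul}
U\geq\frac{u_0}{\sqrt s}\ ,\qquad\text{and}\qquad W\geq\frac{u_0}{\sqrt s}-\frac12\quad\text{if }s\leq\tfrac35\ .
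\end{equation}
The first of these is the classical statement that the uniform ball has the least Coulomb energy at given $\langle r^2\rangle$.

We can now prove (III). The condition on the center of mass is $\int z\varepsilon\,dV\leq\mu_0$. Equations (\ref{idC}) and (\ref{idA}) therefore give
\begin{equation}\label{key}
(1+\kappa)\mu_0\geq E\,(1+\eta s/3)\ ,\qquad\text{that is,}\qquad(\kappa-\eta s/3)\,E\geq(1+\kappa)W>0\ .
\end{equation}
Since $\mu^2\geq4\mu_0U$, the first form of (\ref{key}) yields
\begin{equation}\label{amgm}
{\cal R}\geq\frac{4u_0}{1+\kappa}\Big(\frac1{\sqrt s}+\frac{\eta\sqrt s}3\Big)\geq\frac{8u_0\sqrt{\eta/3}}{1+\kappa}\ .
\end{equation}
As $\sqrt3/8u_0<0.47$, this is the first bound in (\ref{shape}).

The second form of (\ref{key}) shows that $s<9\tau/\eta$. If $\tau\leq\eta/15$, then (\ref{coul}) applies and gives $W\geq u_0s^{-1/2}(1-3.3\sqrt{\tau/\eta})$. Moreover $\sqrt s\,(\kappa-\eta s/3)\leq\frac23\kappa^{3/2}\eta^{-1/2}$ for all $s$. Thus
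\begin{equation}
{\cal R}\geq E\geq\tfrac32u_0\kappa^{-3/2}\big(\sqrt\eta-3.3\sqrt\tau\big)\ .
\end{equation}
Since $u_0\kappa^{-3/2}=(5\tau)^{-3/2}$, this is the second bound in (\ref{shape}).

To prove (I) and (II) we need the self-field of a spherical charge to all orders in its radius $R<1$. Such a charge is a superposition of concentric shells. We therefore compute $\bar\Gamma(a,b)$, the average of $\Gamma$ over two shells of radii $a<b<1$.

Consider the potential $\psi_b$ of the outer shell, with unit charge, at the point $z=\sqrt{1-t^2}$ of the vertical axis, where $0<t<b$. This point is inside the shell. The heights $z'$ on the shell are uniformly distributed over $[1-b,1+b]$. With $\beta=b^2-t^2$, Eq. (\ref{green}) gives
\begin{equation}
\psi_b+1=\frac1{2b}\int_{1-b}^{1+b}\frac{2z'+\beta}{\sqrt P}\,dz'\ ,\qquad P=\beta^2+4\beta z'+4t^2z'^2\ .
\end{equation}
At the endpoints $\sqrt P=2b\pm(b^2+t^2)$, and so $t\sqrt P+2t^2z'+\beta=(b+t)^2(1\pm t)$. It follows that
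\begin{equation}
\int\frac{dz'}{\sqrt P}=J\equiv\frac{\operatorname{artanh}t}{t}\ ,\qquad\int\frac{2z'dz'}{\sqrt P}=\frac{b^2+t^2-\beta J}{t^2}\ .
\end{equation}
Using $(1-t^2)J=1-2\sum_{n\geq1}t^{2n}/(4n^2-1)$, we obtain
\begin{equation}\label{axis}
\psi_b+1=\sum_{n\geq0}c_nt^{2n}\ ,\qquad c_n=\frac1{(1-4n^2)\,b}+\frac{b}{(2n+1)(2n+3)}\ .
\end{equation}

These values on the axis determine the spherical means. Away from the source, Gauss's law reads $\Delta\psi=z^{-1}\partial_z\psi=-{\cal E}_z$, and differentiating it gives $\Delta{\cal E}_z+z^{-1}\partial_z{\cal E}_z=0$. Hence ${\cal E}_z({\bf x}_\perp,\sqrt{z^2-t^2})$ solves the flat wave equation in the domain of dependence of the ball $r<b$, with zero initial velocity. By Kirchhoff's formula, the mean of ${\cal E}_z$ over the sphere $r=a$ equals the mean of this solution at the center over $0<t<a$.

At the center the solution is $2\,\partial\psi_b/\partial(t^2)$. The spherical mean of ${\cal E}_z$ is therefore $\sum_{n\geq1}2nc_na^{2n-2}/(2n-1)$. Integrating $\Delta\psi_b=-{\cal E}_z$ radially now gives
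\begin{equation}\label{gbar}
\bar\Gamma(a,b)+1=\sum_{n\geq0}\frac{c_na^{2n}}{1-4n^2}
=\sum_{n\geq0}a^{2n}\Big[\frac1{(4n^2-1)^2\,b}-\frac{b}{(2n-1)(2n+1)^2(2n+3)}\Big]\ .
\end{equation}

Each of $U$, $W$, $D$ and $F$ is the average of a kernel over two independent radii drawn from the charge distribution, with $a$ the smaller radius and $b$ the larger. The kernel of $U$ is $1/2b$. The kernel of $W$ is $-\frac12(a\partial_a+b\partial_b)\bar\Gamma$, because raising both shells is equivalent to shrinking them. The kernel of $F$ is $\frac12(a^{-1}\partial_a^2a+b^{-1}\partial_b^2b)\bar\Gamma$, because $-{\cal E}_z=\Delta\psi$ away from the source. From (\ref{gbar}),
\begin{eqnarray}
D(a,b)&=&\frac b6+\frac12\sum_{n\geq1}\frac{a^{2n}}{4n^2-1}\Big[\frac1{(2n+1)\,b}-\frac b{2n+3}\Big]\ ,\label{D}\\
F(a,b)&=&\sum_{n\geq0}\frac{a^{2n}}{(2n+1)(2n+3)}\Big[\frac{2n^2+n-2}{(4n^2-1)\,b}-\frac{(n+1)\,b}{2n+5}\Big]\ .\label{F}
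\end{eqnarray}
At $a=b$ these agree with the single-shell series of Refs. \cite{Steane1,Steane2}.

For $b\leq1$, every bracket with $n\geq1$ in (\ref{D}) and (\ref{F}) is positive. For (\ref{F}) with $n\geq2$, note that the coefficient of $1/b$ exceeds $1/2$, while $(n+1)/(2n+5)<1/2$. Keeping the terms with $n\leq1$ gives
\begin{equation}\label{low}
D(a,b)\geq\frac b6+\frac{a^2}{45}\ ,\qquad F(a,b)\geq\frac2{3b}-\frac b{15}+\frac{a^2}{315}\ .
\end{equation}
In (\ref{D}), the positive part of term $n+1$ is smaller than the negative part of term $n$. Hence $D(a,b)\leq\frac16(b+a^2/3b)$, which is one sixth of the mean distance between points of the two shells. The mean distance over the whole charge is at most $\sqrt{2s}$, so (\ref{coul}) gives
\begin{equation}\label{up}
D\leq\sqrt{2s}/6\leq0.51\,sU\ .
\end{equation}

We now prove the inequality in (I). Equations (\ref{nec}) and (\ref{idB}) give $E\geq F$. Since $(E+D-1.3E)^2\geq0$,
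\begin{equation}
{\cal R}\geq2.6(E+D)-1.69E\geq0.91F+2.6D\ .
\end{equation}
By (\ref{low}), the kernel of the right-hand side is at least $k_1/b+k_2b+k_3a^2$, where
\[
(k_1,k_2,k_3)=\frac{(910,\,559,\,91)}{1500}\ .
\]
Let $m(r)$ be the charge inside radius $r$. The event $b\leq r$ has probability $m^2$, and the event $a>r$ has probability $(1-m)^2$. Therefore
\begin{equation}
{\cal R}\geq k_1+k_2+\int_0^1\Big[\Big(\frac{k_1}{r^2}-k_2\Big)m^2+2k_3r\,(1-m)^2\Big]dr\ .
\end{equation}
Minimizing the integrand over $m$ at each $r$, we find
\begin{equation}
{\cal R}\geq k_1+k_2+k_3-\int_0^1\frac{4k_3^2r^4\,dr}{k_1-k_2r^2+2k_3r^3}\ .
\end{equation}
The denominator decreases on $[0,1]$ to the value $533/1500$, so the integral is less than $0.0083$. Thus ${\cal R}>1.04-0.0083>1/0.97$, as claimed.

We turn to the inequality in (II), which says that ${\cal R}\geq\frac32u_0\kappa^{-3/2}$. For $\kappa\geq1$ it follows from (\ref{amgm}) with $\eta=1$, since then $\kappa^{3/2}/(1+\kappa)\geq1/2>3\sqrt3/16$.

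For $\kappa<1$, Eq. (\ref{key}) gives $E\geq\lambda W$ with $\lambda=(1+\kappa)/(\kappa-s/3)>2$. Using (\ref{ratio}) and (\ref{up}),
\begin{equation}\label{K}
{\cal R}\geq\lambda U-(\lambda-2)D\geq\frac{UK}{\kappa-s/3}\ ,\qquad K\equiv1+\kappa-0.51s\Big(1-\kappa+\frac{2s}3\Big)\ .
\end{equation}
Set $\theta=\sqrt{s/\kappa}$, which lies in $(0,\sqrt3)$, and $h=(3\theta-\theta^3)/2$. Then $\sqrt s\,(\kappa-s/3)=\frac23\kappa^{3/2}h$. By (\ref{coul}) and (\ref{K}), it suffices to show that $K\geq h$.

Write $K=1+sL$, where $L=(1+0.51s)\theta^{-2}-0.51-0.34s$. At fixed $\theta$ the function $L$ is affine in $s$, and $0<s<1$. Hence
\begin{equation}
K\geq\min\{1\,,\ 0.49+\theta^{-2}\,,\ 0.15+1.51\,\theta^{-2}\}\ .
\end{equation}
Now $h\leq1$, and $\theta^2h\leq\frac35(\frac95)^{3/2}<\frac32$, so that $\theta^{-2}>2h/3$. Each of the three entries is therefore at least $h$. This proves the inequality.

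It remains to construct the bodies that show how sharp these bounds are. Take bounded, spherical $\rho$ and $\varepsilon$ in the ball $r\leq R<1$, subject only to (\ref{idA}). Then (\ref{eq}) can be solved as follows. Use cylindrical coordinates $(\varrho,\varphi,z)$ and put $p=\sqrt{R^2-\varrho^2}$. Let $\chi_0$ be a smooth function supported in $(-1,1)$ with unit integral, and define
\[
j(\varrho)=\frac1\varrho\int_0^\varrho\varrho'd\varrho'\int f_z\,dz\ .
\]
Inside the ball, let the nonzero components of $S_{ij}=zT_{ij}$ be
\begin{equation}\label{stress}
S_{\varrho z}=\frac jp\,\chi_0\Big(\frac{z-1}p\Big)\ ,\qquad
S_{\varphi\varphi}=\varrho\,(\partial_zS_{\varrho z}-f_\varrho)\ ,\qquad
S_{zz}=\int_{1-p}^z\Big[f_z-\frac1\varrho\partial_\varrho(\varrho S_{\varrho z})\Big]dz'\ .
\end{equation}
Substitution shows that $\partial_jS_{ij}=f_i$. By (\ref{idA}) the total vertical force vanishes, which gives $|j|\leq3\varrho p^3R^{-2}\sup|f|$. It follows that $|S_{ij}|\leq CR\sup|f|$, with $C$ depending only on $\chi_0$. The definition of $j$ makes $S_{zz}$ vanish on the upper hemisphere as well as on the lower one, and $S_{\varrho z}$ vanishes on both. There is thus no surface traction, and $S_{ij}$ may be set to zero outside the ball.

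For (II), take a uniformly charged ball with $R\to0$, so that $s=3R^2/5$ and $U=u_0/\sqrt s$. Choose $E=3U/2s$ and $\varepsilon=(E-W)\rho$. By (\ref{up}), $W=U[1+O(R^2)]$. Equality holds in (\ref{key}), so
\begin{equation}
\kappa=\frac{Es/3+W}{E-W}=s\,[1+O(R^2)]\ ,\qquad
{\cal R}=E\,[1+O(R^2)]=\tfrac32u_0\kappa^{-3/2}[1+O(R^2)]\ .
\end{equation}
Here $E\propto R^{-3}$ and ${\cal E}=O(R^{-2})$. Consequently $f_z=\rho[(z-1)E+W+z{\cal E}_z]$ and $f_\varrho=z\rho\,{\cal E}_\varrho$ are both $O(R\varepsilon)$. The stresses (\ref{stress}) are then $O(R^2\varepsilon)$, and the dominant and strong energy conditions hold for small $R$. This completes the proof of (II).

For (I), concentrate the charge in a thin layer at $r=R$ and let $R\to1$. The series (\ref{gbar})--(\ref{F}) converge uniformly near $a=b=1$. Summing them by partial fractions gives the limits
\begin{equation}\label{shell}
F=\frac{\pi^2}{16}\ ,\qquad W=\frac{\pi^2}{32}\ ,\qquad D=\frac12-\frac{\pi^2}{32}\ ,\qquad\bar\Gamma=\frac{3\pi^2}{32}-\frac12\ .
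\end{equation}
Choose $E=F$ and a uniform $\varepsilon$ with $\mu_0=F-W>0$. By (\ref{idB}), condition (\ref{nec}) holds with equality. We then have $1/{\cal R}=F/(F+D)^2\to64\pi^2/(16+\pi^2)^2$, which completes the proof of (I). These examples are only claimed to satisfy (\ref{nec}). We have not determined the best constant under the pointwise null energy condition.

The same shell shows why censorship alone does not suffice. For an extended body, the left-hand side of (\ref{cens}) becomes the Killing energy
\[
H=\int\Big(z\varepsilon+\tfrac12\rho\psi-\tfrac12E\rho z^2\Big)dV\ .
\]
Let $\mu_0\to0$, so that $E\to W$ and $\mu\to1/2$. Equation (\ref{shell}) then gives $H\to5\pi^2/192-1/4>0$, whereas $q^3E/\mu^2\to\pi^2/8>1$. Such a body passes the censorship test and yet violates (\ref{hod}). It is excluded by (\ref{nec}), because it has $E<F$.

We now apply (II) to a nucleus, treated as a continuous spherical drop with $q=Ze$ and $\mu\simeq Am_p$. If the drop can be held at rest by the critical field, then
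\begin{equation}\label{nuc}
Z\leq1.96\sqrt\tau\;\alpha^{-1/3}(m_p/m_e)^{2/3}A^{2/3}\ ,
\end{equation}
where $\alpha=e^2/\hbar$. The bound (\ref{hod}) has the same form, with $1.96\sqrt\tau$ replaced by unity. As an illustration, take the tensile strength of nuclear matter to be of order $1\,{\rm MeV/fm^3}$ and its energy density to be of order $10^2\,{\rm MeV/fm^3}$. Then $\tau\sim10^{-2}$, and the limit on $Z$ is reduced by a factor of about five. Like (\ref{hod}), Eq. (\ref{nuc}) uses no information about the radius. Where the radius is known, size-dependent limits such as that of Ref. \cite{Madsen} can be stronger.

Reference \cite{Hod} also conjectures that $m_e$ may be replaced by $m_p$ in $E_c$. We make no claim about that conjecture. In so strong a field the barrier for a lead nucleus would lie about $0.5$ fm above the horizon. This is much less than the nuclear radius, so the experiment cannot be carried out.

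In summary, the relation between charge and mass suggested by cosmic censorship follows, in a stronger form, from the mechanical equilibrium of the body. For spherical bodies the averaged null energy condition (\ref{nec}) fixes the best constant in $q^3E\leq{\rm const}\cdot\mu^2$ to lie between $0.94$ and $0.97$. A finite tensile strength lowers the constant to $\frac23(5\tau)^{3/2}$. This law is optimal for weak materials, and it extends to bodies of arbitrary shape in the form (\ref{shape}).

\begin{thebibliography}{99}
\bibitem{Madsen} J. Madsen, Phys. Rev. Lett. {\bf 100}, 151102 (2008).
\bibitem{Hod} S. Hod, {\it Universal charge-mass relation: From black holes to atomic nuclei}, arXiv:1009.3695.
\bibitem{HodPiran} S. Hod and T. Piran, {\it Cosmic censorship: The role of quantum gravity}, arXiv:gr-qc/0011003.
\bibitem{Wald} R. M. Wald, Ann. Phys. (N.Y.) {\bf 82}, 548 (1974).
\bibitem{Hubeny} V. E. Hubeny, Phys. Rev. D {\bf 59}, 064013 (1999).
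\bibitem{SorceWald} J. Sorce and R. M. Wald, Phys. Rev. D {\bf 96}, 104014 (2017).
\bibitem{Poincare} H. Poincar\'e, Rend. Circ. Mat. Palermo {\bf 21}, 129 (1906).
\bibitem{BekMayo} J. D. Bekenstein and A. E. Mayo, {\it Black hole polarization and new entropy bounds}, arXiv:gr-qc/9903002.
\bibitem{Harte} A. I. Harte, \'E. \'E. Flanagan, and P. Taylor, {\it Self-forces on static bodies in arbitrary dimensions}, arXiv:1603.00052.
\bibitem{Steane1} A. M. Steane, Proc. R. Soc. A {\bf 470}, 20130480; arXiv:1307.5011.
\bibitem{Steane2} A. M. Steane, {\it Self-force of a rigid ideal fluid, and a charged sphere in hyperbolic motion}, arXiv:1407.5914.
\bibitem{Bell} E. Dewan and M. Beran, Am. J. Phys. {\bf 27}, 517 (1959); J. S. Bell, {\it Speakable and Unspeakable in Quantum Mechanics} (Cambridge University Press, 1987), Chap. 9.
\bibitem{Vieira} V. F. C. Vieira, C. F. B. Macedo, L. A. Oliveira, and J. de Oliveira, {\it Swallowed whole or torn apart? Tidal disruption of charged bodies by charged black holes}, arXiv:2612.27427.
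\bibitem{Laue} M. von Laue, Ann. Phys. (Leipzig) {\bf 35}, 524 (1911).
\bibitem{Born} M. Born, Ann. Phys. (Leipzig) {\bf 30}, 1 (1909).
\bibitem{Whittaker} E. T. Whittaker, Proc. R. Soc. Lond. A {\bf 116}, 720 (1927).
\end{thebibliography}

\end{document}
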